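\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,array}
\usepackage{hyperref}
\newcolumntype{L}[1]{>{\raggedright\arraybackslash}p{#1}}

\newcommand{\One}{\mathbf{1}}
\newcommand{\Two}{\mathbf{2}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\NInf}{\mathbb{N}_{\infty}}
\newcommand{\LPO}{\mathrm{LPO}}
\newcommand{\WLPO}{\mathrm{WLPO}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\cpl}[1]{\widehat{#1}}
\newcommand{\below}[1]{{\downarrow}#1}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\hgt}{ht}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
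\newtheorem{remark}[theorem]{Remark}

\title{Compact totally separated types from scattered spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Escard\'o embeds the discrete ordinals of two notation systems
  densely into compact, that is, searchable, ordinals, which are
  totally separated for the first system. We show constructively that
  every trichotomous ordinal with a top is a dense initial segment of a
  compact totally separated ordinal with the least element property for
  complemented subsets. Neither notations nor countability are needed,
  and the order topology can be replaced by any compact scattered
  topology satisfying a local condition that we call tameness. For
  arbitrary compact scattered spaces, search reduces to choice, and
  this characterizes scatteredness. In Grothendieck toposes we obtain
  searchable Stone spaces that are not continuous images of ordinals,
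  and for several classes of Stone spaces we show that searchability in
  all such toposes is equivalent to scatteredness. A forcing
  construction shows that scatteredness alone does not give
  searchability constructively.
\end{abstract}

\maketitle

\section{Introduction}

A type $X$ is \emph{compact} if for every $p : X \to \Two$ we can
either produce a \emph{root}, that is, a point $x$ with $p\,x = 0$, or
show that there is none. It is \emph{totally separated} if any two
points at which all such maps agree are equal. No continuity is
required of~$p$. We ask how large the class of compact totally
separated types is in a foundation with neither classical nor
Brouwerian axioms.

Escard\'o~\cite{E13} showed that the type $\NInf$ of decreasing binary
sequences is compact, and built from it compact ordinals inside the
Cantor type. Normann~\cite{Normann} showed that a closed subset of the
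Baire space with a search functional in G\"odel's~$T$ is countable, of
Cantor--Bendixson rank below~$\varepsilon_0$.

Our starting point is Escard\'o's recent paper~\cite{E26}. There, each
code in one of two notation systems denotes both a trichotomous ordinal
and a compact ordinal with infima of complemented subsets, and the
former embeds into the latter with an image whose complement is empty
\cite[Theorems 5.23, 5.32 and 6.5]{E26}. The constructions proceed by
induction on codes, and the trichotomous ordinals they reach are
retracts of~$\N$. The compact ordinals are totally separated for
Brouwer codes, but this fails constructively for the more general
inductive-recursive codes. Moreover, the embeddings are all
simulations, that is, inclusions of initial segments, only if $\LPO$
holds, and the topological limit points differ from the order limit
points \cite[Propositions 6.9 and 6.12, Remark 6.17]{E26}.

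We replace the codes by a topology. Given a set $A$ with a boolean
algebra of complemented subsets, we consider the type $\cpl A$ of
homomorphisms from this algebra to~$\Two$. We assume that the algebra
is \emph{scattered}, in an inductive sense satisfied by the clopen
algebra of any scattered Stone space. Our main result,
Theorem~\ref{thm:main}, is that if $A$ also carries a trichotomous
well-order for which every point is \emph{tame}, then $\cpl A$ is a
compact totally separated ordinal with the least element property for
complemented subsets, and $A \to \cpl A$ is a simulation whose image
has empty complement. A point is tame if the topology refines the order
topology there, and also, classically, if the point has a countable
neighbourhood base. This has two kinds of consequences.
\begin{enumerate}
\item The order topology is always tame. So the conclusions
  of~\cite{E26} hold for \emph{every} trichotomous ordinal with a top.
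  For the inductive-recursive codes we get a new compact interpretation
  without the three defects just mentioned.
\item Other topologies give compact types of a new kind. Call a Stone
  space \emph{absolutely compact} if the associated type is compact in
  every Grothendieck topos. There are separable uncountable absolutely
  compact spaces, and these cannot be obtained from compact ordinals by
  finite products, closed subspaces and continuous images.
\end{enumerate}

The natural conjecture is then that scatteredness is exactly what is
needed for compactness. We prove that it is necessary. We prove that it
is sufficient in the presence of a weak choice principle, and without
that principle for several classes of Stone spaces. These include the
ordered spaces, the sequential spaces of weight at most~$\aleph_1$ and,
if $V=L$, all sequential spaces. But the conjecture has no constructive
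proof: it is consistent with ZFC that an at most two-to-one preimage of
$\omega_2+1$ is not absolutely compact (Theorem~\ref{thm:counter}).

The order on $\cpl A$ imitates that of $\NInf$ in~\cite{E26}.
Lemma~\ref{lem:trick} adapts the argument by which Escard\'o decides
whether a map $\NInf \to \Two$ has a finite root~\cite{E13,E15}, which
is related to Ishihara's tricks~\cite{Ishihara}. For topological
countermodels in general see~\cite{Diener}. The space of
Theorem~\ref{thm:counter} is in the tradition of perfect preimages of
ordinals~\cite{Fremlin} and of nontrivial coherent
sequences~\cite{Todorcevic}. We have not been able to compare our
results with the very recent preprint~\cite{BC}.

\subsection*{Organization}
Section~\ref{sec:prelim} recalls terminology.
Section~\ref{sec:spaces} introduces scattered spaces and their
completions, and Section~\ref{sec:search} reduces search in a
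completion to choice. Section~\ref{sec:least} proves the main theorem,
which Section~\ref{sec:ordinals} applies to the order topology.
Section~\ref{sec:models} studies absolutely compact spaces and shows
that the hypotheses of scatteredness and tameness cannot be dropped.
Section~\ref{sec:discussion} collects the results and the remaining
questions.

\section{Preliminaries}
\label{sec:prelim}

Until the end of Section~\ref{sec:ordinals} we reason constructively in
the type theory of~\cite{E26,HoTT}. The symbols $\exists$ and $\vee$
are truncated. The decidability of a proposition is a proposition, so
that truncations can be removed when we prove it. A proposition $Q$ is
\emph{stable} if $\neg\neg Q \to Q$. When proving a stable proposition
we may remove double negations from hypotheses and argue by cases on
any proposition.

We write $\underline n = 1^n0^\omega$ and $\infty = 1^\omega$ for the
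finite points and the infinite point of~$\NInf$. A point that is not
finite is~$\infty$. For a decidable property $P$ of natural numbers,
let $\mu P : \NInf$ have digit $1$ at $i$ exactly when no $n \le i$
satisfies~$P$. Thus $\mu P = \underline n$ if and only if $n$ is the
least number satisfying~$P$, and $\mu P = \infty$ if and only if there
is none. The principle $\WLPO$ says that $\forall n.\,P\,n$ is
decidable for every such~$P$, or equivalently that $u = \infty$ is
decidable for every $u : \NInf$.

A map is \emph{extremely dense} if its image has empty complement. A
point $x$ is \emph{isolated} if $x = y$ is decidable for all~$y$, and a
\emph{limit point} if its isolatedness implies $\WLPO$. A type $X$ is
\emph{$\Pi$-compact} if $\forall x.\,p\,x=1$ is decidable for all
$p : X \to \Two$. Compact types are $\Pi$-compact.

An \emph{ordinal} is a set with a proposition valued, transitive,
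extensional and well-founded relation~$<$. It is \emph{trichotomous} if
any two points are equal or comparable, in which case equality and
order are decidable. We write $x \le y$ for $\neg(y<x)$ and $\below m$
for $\{x \mid x<m\}$. A \emph{top} is a point $t$ with $x \le t$ for
all~$x$. A \emph{simulation} is an order-preserving map $f$ such that
every point below $f\,x$ is the image of a point below~$x$.

An ordinal has the \emph{least element property} if every $\Two$-valued
map with a non-empty set of roots has a least root with respect
to~$\le$. It has \emph{infima of complemented subsets} if for every
$\Two$-valued map we can find an infimum of its roots which is a root
whenever a root exists.

\section{Scattered spaces and their completions}
\label{sec:spaces}

\begin{definition}[Spaces and completions]
A \emph{space} is a set $A$ with a boolean subalgebra $\BB$ of
$\Two^A$ that separates points. We regard the members of $\BB$ as
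complemented subsets of $A$ and call them \emph{basic sets}, so that
separation means that points lying in the same basic sets are equal.
The \emph{completion} $\cpl A$ is the set of boolean homomorphisms
$\BB \to \Two$. We define $\iota : A \to \cpl A$ by
$\iota\,a\,V = 1 \iff a \in V$.
\end{definition}

The map $\iota$ is an embedding, by separation. The evaluation maps
show that $\cpl A$ is totally separated and that its equality is
stable.

\begin{definition}[Scatteredness]
\label{def:scattered}
The \emph{scattered} basic sets are inductively generated by the
following rules.
\begin{enumerate}
\item The empty set is scattered.
\item If $y \in V$ and every basic subset of $V$ that omits $y$ is
  scattered, then $V$ is scattered.
\end{enumerate}
A space is \emph{scattered} if all its basic sets are. We refer to
induction on these rules as \emph{scattered induction}.
\end{definition}

Throughout Sections \ref{sec:spaces}--\ref{sec:least}, we let $A$ be a
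scattered space.

\begin{lemma}[Density]
\label{lem:density}
A function $u : \BB \to \Two$ belongs to $\cpl A$ if and only if
$\neg\neg\exists a.\,u = \iota\,a$. In particular, $\iota$ is extremely
dense.
\end{lemma}

\begin{proof}
The condition is sufficient because being a homomorphism is stable.
Conversely, suppose that a homomorphism $u$ differs from every
$\iota\,a$. We show by scattered induction that $u\,V = 0$ for all~$V$,
contradicting $u\,A = 1$. This is clear for the empty set. Let
$y \in V$, let $u$ vanish on the basic subsets of $V$ that omit~$y$,
and suppose that $u\,V = 1$. If $U$ is basic and $y \notin U$, then
$u\,U = u\,(U \cap V) = 0$. Taking complements, $y \in U$ gives
$u\,U = 1$. So $u = \iota\,y$, which is impossible.
\end{proof}

Thus, when proving a stable proposition, we may assume that a given
point of $\cpl A$ is of the form $\iota\,a$. We refer to this step by
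the words \emph{by density}.

\begin{proposition}
\label{prop:ordinal}
Let $<$ be any trichotomous well-order on~$A$. For $a : A$ and
$u, v : \cpl A$ define
\[
  a \sqsubset v \;:\equiv\; \neg\neg\exists b.\,(v = \iota\,b) \times (a<b),
  \qquad
  u < v \;:\equiv\; \Sigma_{a:A}\,(u = \iota\,a) \times (a \sqsubset v).
\]
Then $\cpl A$ is an ordinal and $\iota$ is an order-reflecting
simulation.
\end{proposition}

\begin{proof}
The relation is proposition valued because $\iota$ is an embedding.
Since the order of $A$ is decidable, $a \sqsubset \iota\,b$ is
equivalent to $a<b$. So the predecessors of $\iota\,b$ are exactly the
points $\iota\,a$ with $a<b$, which gives the claims about~$\iota$. It
also shows, by induction on~$b$, that $\iota\,b$ is accessible. Every
predecessor of any point is of this form, so the order is well-founded.

If $\iota\,a < \iota\,b < w$, then $a<b$ and $b \sqsubset w$, so
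$a \sqsubset w$. This is transitivity. Finally, let $u$ and $v$ have
the same predecessors. To prove $u=v$ we may assume by density that
$u = \iota\,a$ and $v = \iota\,b$. Then $a$ and $b$ have the same
predecessors, and so are equal.
\end{proof}

A sequence $(y_n)$ in $A$ \emph{converges} to $y$ if for every basic
$V \ni y$ there exists $n$ with $y_k \in V$ for all $k \ge n$. The
\emph{sequential closure} of a subset $S$ is inductively generated by
the points of $S$ under taking limits of convergent sequences.

\begin{lemma}
\label{lem:sequence}
If $(y_n)$ converges to~$y$, there is $f : \NInf \to \cpl A$ with
$f\,\underline n = \iota\,y_n$ and $f\,\infty = \iota\,y$.
\end{lemma}

\begin{proof}
Given $u : \NInf$ and a basic set~$V$, there exists $n$ with
$\iota\,y_k\,V = \iota\,y\,V$ for all $k \ge n$. Let $j \le n$ be the
number of ones among the first $n$ digits of~$u$, and put
$f\,u\,V = \iota\,y_j\,V$. Increasing $n$ leaves $j$ unchanged if
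$j<n$, and keeps $j \ge n$ otherwise. So the value does not depend
on~$n$, and is well defined. The two equations are immediate. As $u$
cannot fail to be finite or~$\infty$, Lemma~\ref{lem:density} shows
that $f\,u$ belongs to~$\cpl A$.
\end{proof}

\section{Search in scattered spaces}
\label{sec:search}

Fix $p : \cpl A \to \Two$. A \emph{standard root} is a point $a : A$
with $p\,(\iota\,a) = 0$. By density, if there is no standard root then
there is no root. Our method is to describe a standard root without
knowing whether it exists, and then to decide in which basic sets it
lies.

\begin{definition}[Candidates]
A \emph{candidate} is a subset $G$ of $A$, not assumed to be
complemented, which consists of standard roots and has at most one
member. Given~$G$, for a basic set $V$ we write
\[
  [V] \;:\equiv\; \neg\neg\exists a.\,a \in G \cap V ,
\]
and we say that $V$ is \emph{settled} if $[V]$ is decidable.
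\end{definition}

If $a \in G$, then $[V]$ is equivalent to $a \in V$. The following
lemma performs a step of scattered induction at any point that is not a
root.

\begin{lemma}
\label{lem:nonroot}
Let $y \in V$ with $p\,(\iota\,y) = 1$. If every basic subset of $V$
that omits $y$ is settled, then so is~$V$.
\end{lemma}

\begin{proof}
The hypothesis allows us to define $w : \BB \to \Two$ by
\begin{align*}
  w\,U = 1 &\iff [V \cap U] && \text{if } y \notin U, \\
  w\,U = 0 &\iff [V \setminus U] && \text{if } y \in U .
\end{align*}
If $a \in G \cap V$, then $w = \iota\,a$. If $G \cap V$ is empty, then
$w = \iota\,y$. So $w$ belongs to $\cpl A$ by Lemma~\ref{lem:density}.
We have $p\,w = 0$ in the first case and $p\,w = 1$ in the second.
Hence $[V]$ is equivalent to the decidable proposition $p\,w = 0$.
\end{proof}

\begin{lemma}
\label{lem:reduction}
Let $G$ be a candidate.
\begin{enumerate}
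\item\label{item:local} Let $Z$ be basic. Suppose that a basic set
  $V \subseteq Z$ is settled whenever it contains a standard root $y$
  such that all basic subsets of $V$ that omit $y$ are settled. Then
  $Z$ is settled.
\item\label{item:global} Suppose that the existence of a standard root
  implies both that $[A]$ holds and that all basic sets are settled.
  Then either $p$ has no root, or we can find a root $c$ with
  $\neg\neg\exists a \in G.\,c = \iota\,a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{item:local}) We show by scattered induction that $V \subseteq Z$
implies that $V$ is settled. The empty set is settled. In the step at
$y \in V$, inspect $p\,(\iota\,y)$ and apply either the hypothesis or
Lemma~\ref{lem:nonroot}.

(\ref{item:global}) By~(\ref{item:local}), all basic sets are settled.
If $[A]$ fails, there is no standard root and hence no root. If it
holds, define $c$ by $c\,V = 1 \iff [V]$. Then $c = \iota\,a$ for any
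$a \in G$, and $G$ is non-empty. So $c$ belongs to $\cpl A$ and is a
root, these statements being stable.
\end{proof}

Classically, search has two ingredients, a decision and a choice. For
scattered spaces the second gives the first.

\begin{theorem}[Search reduces to choice]
\label{thm:choice}
For any $p : \cpl A \to \Two$, the type
$R :\equiv \Sigma_u\,p\,u = 0$ is decidable if and only if there is a
map $\|R\| \to R$.
\end{theorem}

\begin{proof}
A decidable type has such a map. Conversely, a map $\|R\| \to R$
assigns a root $\chi\,h$ to each $h : \|R\|$. Let $G$ consist of those
$a$ for which there is $h$ with $\iota\,a = \chi\,h$. This is a
candidate, because $\|R\|$ is a proposition and $\iota$ is an
embedding. A standard root gives some $h : \|R\|$, and then, by
density, $[V]$ is equivalent to $\chi\,h\,V = 1$ for every~$V$. So
Lemma~\ref{lem:reduction}(\ref{item:global}) applies.
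\end{proof}

\begin{corollary}
\label{cor:countable}
Given a surjection $\N \to A$, the type $\cpl A$ is compact.
\end{corollary}

\begin{proof}
Argue in the same way, with $G$ consisting of the first standard root
in the enumeration, if any. When a standard root exists, bounded search
finds the member of~$G$, and this settles all basic sets.
\end{proof}

\section{The least element property}
\label{sec:least}

For a general well-order there is no bounded search, since a point may
have infinitely many predecessors. The next two lemmas allow us to
descend from a root along convergent sequences.

\begin{lemma}
\label{lem:trick}
Let $q : \NInf \to \Two$ have $q\,\infty = 0$, and let $Q$ be a stable
proposition. Suppose that $Q$ is decidable if $\WLPO$ holds, and also
if $q\,\underline n = 0$ for some~$n$. Then $Q$ is decidable.
\end{lemma}

\begin{proof}
We may assume that $q\,\underline 0 = 1$. Define
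\[
  P\,n \;:\equiv\; (q\,\underline{n+1} = 0), \qquad
  P'\,n \;:\equiv\; P\,n \times Q .
\]
Both properties are decidable, the second because $P\,n$ makes $Q$
decidable. If $\mu P = \underline n$, then $q\,(\mu P) = 1$, by our
assumption when $n = 0$ and by the minimality of $n$ otherwise. Now
inspect $q\,(\mu P)$.

If $q\,(\mu P) = 0$, then $\mu P$ is not finite, and so
$q\,\underline n = 1$ for all~$n$. Hence $q\,u = 0$ is equivalent to
$u = \infty$ for every~$u$. This gives $\WLPO$, and so $Q$ is
decidable.

Suppose that $q\,(\mu P) = 1$. If $Q$ holds, then $\mu P' = \mu P$ and
so $q\,(\mu P') = 1$. If $Q$ fails, then $\mu P' = \infty$ and so
$q\,(\mu P') = 0$. Being stable, $Q$ is equivalent to
$q\,(\mu P') = 1$.
\end{proof}

\begin{lemma}
\label{lem:descent}
Let $p : \cpl A \to \Two$ have a standard root in the sequential
closure of a subset~$S$, and let $Q$ be a stable proposition. Suppose
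that $Q$ is decidable if $\WLPO$ holds, and also if $S$ contains a
standard root. Then $Q$ is decidable.
\end{lemma}

\begin{proof}
We show, by induction on the generation of $y$ in the sequential
closure, that $Q$ is decidable if $y$ is a standard root. For
$y \in S$ this is a hypothesis. If $y$ is the limit of points $y_n$ for
which it holds, apply Lemma~\ref{lem:trick} to $p \circ f$, with $f$ as
in Lemma~\ref{lem:sequence}.
\end{proof}

For the rest of this section $A$ carries a trichotomous well-order.

\begin{definition}[Tameness]
\label{def:tame}
A point $y : A$ is \emph{tame} if for every $m<y$ at least one of the
following holds.
\begin{enumerate}
\item[(T1)] Some basic set containing $y$ is disjoint from $\below m$.
\item[(T2)] The point $y$ is in the sequential closure of $\below m$,
  and there is a sequence of basic sets $U_n \ni y$ whose intersection
  is disjoint from $\below m$.
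\end{enumerate}
\end{definition}

\begin{theorem}
\label{thm:least}
If every standard root of $p : \cpl A \to \Two$ is tame, then either
$p$ has no root, or we can find a least root.
\end{theorem}

\begin{proof}
Let $G$ consist of the standard roots that have no standard root below
them. This is a candidate, by trichotomy. If a standard root exists
then $[A]$ holds, because the emptiness of $G$ would show by
transfinite induction that there is none. We prove the following by
transfinite induction on~$m$:
\begin{enumerate}
\item[($\dagger$)] if $m$ is a standard root, then all basic sets are
  settled.
\end{enumerate}
So let $m$ be a standard root. Since $[A]$ holds, $[Z]$ is equivalent
to $\neg[A \setminus Z]$, and hence it is enough to settle the basic
sets $Z$ that omit~$m$.

We apply Lemma~\ref{lem:reduction}(\ref{item:local}) to such a~$Z$. Let
$y \in V \subseteq Z$ be a standard root, and suppose that the basic
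subsets of $V$ that omit $y$ are settled. We have $y \ne m$. If $y<m$,
then $V$ is settled by the induction hypothesis. So assume that $m<y$.
Any $a \in G \cap V$ satisfies $a \le m$ and $a \ne m$, and therefore
lies in $\below m$. We now use the tameness of~$y$.

\emph{Case (T1).} Let $U \ni y$ be disjoint from $\below m$. Then $[V]$
is equivalent to $[V \setminus U]$, and $V \setminus U$ is settled as
it omits~$y$.

\emph{Case (T2).} We apply Lemma~\ref{lem:descent} with $S = \below m$
and $Q = [V]$. A standard root in $\below m$ makes $Q$ decidable by the
induction hypothesis. No member of $G \cap V$ lies in all the
sets~$U_n$, and so
\[
  [V] \iff \neg\,\forall n.\,\neg[V \setminus U_n] .
\]
Each $V \setminus U_n$ omits $y$ and so is settled. Hence $\WLPO$ also
makes $Q$ decidable, and the lemma shows that $V$ is settled.

This proves~($\dagger$). By
Lemma~\ref{lem:reduction}(\ref{item:global}), either $p$ has no root or
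we find a root $c$ with $\neg\neg\exists a \in G.\,c = \iota\,a$.
Suppose that $v<c$ is a root. As we seek a contradiction, we may assume
that $c = \iota\,a$ with $a \in G$. Then $v = \iota\,b$ for a standard
root $b<a$, which is impossible.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $A$ be a scattered space with a trichotomous well-order for which
all points are tame. Then
\begin{enumerate}
\item $\cpl A$ is a compact totally separated ordinal with the least
  element property,
\item $\iota : A \to \cpl A$ is an extremely dense embedding and an
  order-reflecting simulation,
\item if $A$ has a top, then $\cpl A$ has a top and has infima of
  complemented subsets.
\end{enumerate}
\end{theorem}

\begin{proof}
The first two items combine Lemma~\ref{lem:density},
Proposition~\ref{prop:ordinal} and Theorem~\ref{thm:least}. If $t$ is a
top of~$A$, then $\iota\,t$ is a top of $\cpl A$ by density, and so is
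an infimum of the empty set. A least root is an infimum of the roots.
\end{proof}

\begin{remark}
\label{rem:notWLPO}
The sets $U_n$ of (T2) were used only under the assumption of $\WLPO$.
So if $\neg\WLPO$ holds they can be omitted from the definition.
\end{remark}

\section{Compact ordinals without notations}
\label{sec:ordinals}

Let $\alpha$ be a trichotomous ordinal with a top~$t$. Its \emph{order
topology} has as basic sets the finite boolean combinations of the
segments $I_a = \{x \mid x \le a\}$. These separate points, by
trichotomy.

\begin{theorem}
\label{thm:order}
The order topology is scattered and all its points are tame. Hence
every trichotomous ordinal $\alpha$ with a top has an extremely dense
simulation into a compact totally separated ordinal $\cpl\alpha$ with
infima of complemented subsets.
\end{theorem}

\begin{proof}
Let $V$ be a boolean combination of $I_{a_1},\dots,I_{a_k}$, where we
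may assume that $t$ is among the~$a_i$. Any point $x$ lies in the same
ones among these segments as the least $a_i \ge x$. So if no $a_i$ is
in $V$ then $V$ is empty, and otherwise the largest $a_i \in V$ is the
largest member of~$V$.

We show by transfinite induction on $y$ that a basic set $V$ with
largest member $y$ is scattered. A basic subset of $V$ that omits $y$
is empty or has a largest member below~$y$. So it is scattered, and
hence so is~$V$.

Finally, if $m<y$ then the complement of $I_m$ witnesses~(T1).
\end{proof}

An arbitrary trichotomous ordinal is covered by passing to its
successor. The ordinal $\cpl\alpha$ need not be the one constructed
in~\cite{E26}. For example, the predecessors of the top of
$\cpl{\omega+2}$ form $\omega+1$, whereas those of the top of the
ordinal sum $\NInf+\One$ form~$\NInf$. This is why we obtain a
simulation without $\LPO$.

The discrete interpretation $\Delta\nu$ of an inductive-recursive code
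$\nu$ is a trichotomous ordinal with a top. It is built from $\One$,
$\Two$ and $\omega+1$ by lexicographic sums
$\Sigma_{x:\tau}\,\upsilon\,x$ whose index and summands have been built
before \cite[Definition 6.1 and Theorem 6.2]{E26}. The discrete
interpretations of Brouwer codes are special cases
\cite[Theorem 6.11]{E26}.

\begin{corollary}
\label{cor:codes}
For every inductive-recursive code~$\nu$, the conclusions of
Theorem~\ref{thm:order} hold for $\alpha = \Delta\nu$. Moreover,
\begin{enumerate}
\item\label{item:cantor} $\cpl\alpha$ is a retract of $\Two^{\N}$,
\item\label{item:limit} it is decidable whether $x : \alpha$ is an
  order limit point, that is, neither least nor a successor. If it is,
  then $\iota\,x$ is a limit point, and otherwise $\iota\,x$ is
  isolated.
\end{enumerate}
\end{corollary}

\begin{proof}
(\ref{item:cantor}) As $\alpha$ is a retract of $\N$
\cite[Theorem 6.2]{E26}, we can enumerate the basic sets as
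$V_0,V_1,\dots$, and each is empty or inhabited. Given
$\beta : \Two^{\N}$, put $W_0 = \alpha$. Let $W_{n+1}$ be
$W_n \cap V_n$ if $\beta_n = 1$ and $W_n \setminus V_n$ if
$\beta_n = 0$, unless this set is empty, in which case $W_{n+1} = W_n$.
The $W_n$ are inhabited and decreasing, and each basic set eventually
contains them or is eventually disjoint from them. The basic sets of
the first kind determine a homomorphism $r\,\beta$. If
$\beta_n = u\,V_n$ for a point $u : \cpl\alpha$, then $u\,W_n = 1$ for
all~$n$, and so $r\,\beta = u$.

(\ref{item:limit}) We show by induction on the construction of $\alpha$
that each point $x$ has (a) no predecessor, or (b) a largest
predecessor, or (c) a sequence of predecessors $x_n$ such that every
$z<x$ is below $x_n$ for all large~$n$. This is clear for $\One$,
$\Two$ and $\omega+1$. Consider a point $(x,y)$ of
$\Sigma_{x:\tau}\,\upsilon\,x$. If $y$ is of kind (b) or~(c), then so
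is $(x,y)$, by pairing the witnesses with~$x$. If $y$ is of kind~(a),
then $(x,y)$ is of the same kind as~$x$, by pairing each witness $x'$
with the top of $\upsilon\,x'$.

The order limit points are those of kind~(c). In cases (a) and (b) the
set $\{x\}$ is basic, and by density $u = \iota\,x$ is equivalent to
$u\,\{x\} = 1$. In case (c) the sequence $(x_n)$ converges to~$x$, as
we see by inspecting the segments~$I_a$. With $f$ as in
Lemma~\ref{lem:sequence}, the equation $f\,u = \iota\,x$ is equivalent
to $u = \infty$. So the isolatedness of $\iota\,x$ gives $\WLPO$.
\end{proof}

\section{Absolutely compact Stone spaces}
\label{sec:models}

In this section we work in ZFC. The preceding arguments involve only
sets, truncations and inductive definitions, and so are valid in any
Grothendieck topos~$\EE$. For a Stone space~$X$, the constant sheaves
on the set of points and on the algebra of clopens of $X$ form a space
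in~$\EE$, whose completion we denote by~$X_\EE$. We say that $X$ is
\emph{absolutely compact} if $X_\EE$ is compact for every~$\EE$. Recall
that a topological space is \emph{scattered} if every non-empty
subspace has an isolated point.

\begin{lemma}
\label{lem:transfer}
The constant space of a scattered Stone space $X$ is scattered
in~$\EE$. Any well-order of $X$ gives a trichotomous well-order on it,
and tame points of $X$ remain tame.
\end{lemma}

\begin{proof}
Removing isolated points one at a time gives a well-order $\prec$ of
$X$ whose initial segments are open. By compactness, a non-empty clopen
has a $\prec$-largest point. Induction on this point shows that the
clopens satisfy Definition~\ref{def:scattered} in sets.

A constant sheaf is a coproduct of copies of the terminal object. So a
universal statement over it holds as soon as it holds at each element
of the given set. Equality, membership, inclusion and order between
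such elements hold or fail in $\EE$ as they do in sets. Therefore
convergent sequences remain convergent, and each instance of a rule for
scatteredness, accessibility or sequential closure remains an instance
of that rule. The claims follow by induction in sets.
\end{proof}

\subsection{Scatteredness is necessary}

For a topological space~$T$, the object $X_{\Sh(T)}$ is the sheaf of
continuous maps into~$X$, by Stone duality. Given subsets
$R_t \subseteq X$ for $t \in T$, and a continuous map $z : U \to X$ on
an open subset of~$T$, put
\[
  E_z = \{t \in U \mid z(t) \in R_t\}.
\]
Call the family $R$ \emph{admissible} if $E_z$ is clopen in $U$ for all
such $U$ and~$z$. It then defines a morphism $p : X_{\Sh(T)} \to \Two$,
with $p\,z$ equal to $0$ on $E_z$ and to $1$ elsewhere. By considering
constant maps, we see that the truth value of $\forall z.\,p\,z = 1$ is
the interior of $\{t \mid R_t = \emptyset\}$. If this interior is not
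closed, then $X_{\Sh(T)}$ is not $\Pi$-compact.

\begin{theorem}
\label{thm:necessary}
The following are equivalent for a Stone space~$X$.
\begin{enumerate}
\item $X$ is scattered.
\item In every Grothendieck topos~$\EE$, the type $R$ of roots of any
  $p : X_\EE \to \Two$ is decidable as soon as there is a map
  $\|R\| \to R$.
\end{enumerate}
In particular, absolutely compact spaces are scattered.
\end{theorem}

\begin{proof}
The first item implies the second by Lemma~\ref{lem:transfer} and
Theorem~\ref{thm:choice}. If $X$ is not scattered, there is a
continuous surjection $f : X \to 2^\omega$
\cite[Section 17]{Koppelberg}. Let
$T = (2^\omega \times 2) \cup \{\infty\}$, where the neighbourhoods of
$\infty$ are the cocountable sets containing it and the other points
are isolated. Put $R_{(r,0)} = f^{-1}(r)$, and let the other sets $R_t$
be empty.

If $z$ is continuous on a neighbourhood of~$\infty$, then $f \circ z$
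is constant outside a countable set, because $2^\omega$ is first
countable. So $E_z$ is countable and omits~$\infty$, and hence is
clopen. Thus the family is admissible. The statement that there is no
root has truth value $2^\omega \times \{1\}$, which is not closed, and
so the type of roots is not decidable. But its truncation has truth
value $2^\omega \times \{0\}$, and over this discrete set we can choose
a root.
\end{proof}

\subsection{Classes in which scatteredness is sufficient}

\begin{lemma}
\label{lem:closure}
Let $X$ be a scattered Stone space. Each of the following implies that
$X$ is absolutely compact.
\begin{enumerate}
\item\label{item:image} $X$ is a continuous image of an absolutely
  compact space.
\item\label{item:exception} For some well-order of~$X$, all points
  outside an absolutely compact closed subspace $C$ are tame.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{item:image}) A continuous surjection $Y \to X$ induces
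$g : Y_\EE \to X_\EE$ whose image contains that of~$\iota$. Given
$p : X_\EE \to \Two$, search for a root of $p \circ g$. If there is
one, it gives a root of~$p$. Otherwise $p$ has no standard root, and so
no root.

(\ref{item:exception}) Search for a root of the composite of $p$ with
$C_\EE \to X_\EE$. If there is none, all standard roots of $p$ are
tame, and Theorem~\ref{thm:least} applies.
\end{proof}

\begin{theorem}
\label{thm:classes}
A Stone space $X$ in any of the following classes is absolutely compact
if and only if it is scattered:
\begin{enumerate}
\item\label{item:ordered} the continuous images of linearly ordered
  Stone spaces,
\item\label{item:first} the spaces in which all but finitely many
  points have a countable neighbourhood base,
\item\label{item:monolithic} the sequential spaces in which the closure
  of each subset $S$ has weight at most $|S|+\aleph_1$, and in
  particular the sequential spaces of weight at most~$\aleph_1$,
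\item\label{item:L} if $V=L$, all sequential spaces.
\end{enumerate}
Moreover, all scattered Stone spaces of finite Cantor--Bendixson rank
are absolutely compact.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:necessary}, we need only consider scattered~$X$.

(\ref{item:ordered}) Abraham and Bonnet~\cite{AB} proved that a
superatomic subalgebra of an interval algebra embeds into the interval
algebra of an ordinal. Dually, $X$ is a continuous image of a successor
ordinal with its order topology. This is absolutely compact since all
its points are tame, and so Lemma~\ref{lem:closure}(\ref{item:image})
applies.

(\ref{item:first}) A point $y$ with a countable neighbourhood base is
tame for every well-order. Indeed, (T1) holds if $y$ is outside the
closure of $\below m$, and (T2) holds otherwise. Apply
Lemma~\ref{lem:closure}(\ref{item:exception}) with $C$ finite. Taking
instead for $C$ the set of non-isolated points, we get the final claim
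of the theorem by induction on the rank.

For the other two items, call a well-order \emph{good} if every
$\below m$ is a countable union of closed sets. For a good well-order
of a sequential space, all points are tame. Indeed, the closure of
$\below m$ is its sequential closure, and any $y>m$ has a clopen
neighbourhood $U_n$ disjoint from the $n$-th closed set. So it is
enough to find a good well-order.

(\ref{item:monolithic}) A scattered Stone space has no more points than
clopens, since each point is the $\prec$-largest point of a clopen. So
the closure of $S$ has at most $|S|+\aleph_1$ points. We show by
induction on $\kappa = |C|$ that every closed $C \subseteq X$ has a
good well-order. If $\kappa \le \aleph_1$, take one of type at
most~$\omega_1$. Otherwise write $C = \{x_\xi \mid \xi<\kappa\}$ and
let $C_\xi$ be the closure of $\{x_\eta \mid \eta \le \xi\}$, which has
fewer than $\kappa$ points. Order the points $x$ first by the least
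$\xi$ with $x \in C_\xi$, and then by a good well-order of~$C_\xi$. The
set $\bigcup_{\eta<\xi} C_\eta$ is sequentially closed, hence closed,
if $\xi$ has uncountable cofinality, and is a countable union of closed
sets otherwise. So this well-order is good.

(\ref{item:L}) Take the points of $X$ to lie in a cardinal
$\kappa = \kappa^\omega$. If $V=L$, there is a high Davies tree for
$\kappa$ over $X$ \cite[Theorem 8.1]{SS}. In particular, for some large
$\theta$ there are countably closed elementary submodels $M_\xi$ of
$H(\theta)$, for $\xi<\kappa$, of size $\aleph_1$ and
covering~$\kappa$, such that each $\bigcup_{\eta<\xi} M_\eta$ is a
countable union of countably closed elementary submodels $N$ having the
space $X$ as an element. Each $X \cap N$ is sequentially closed, since
a sequence in it belongs to $N$, and then so does its limit. Order the
points $x$ first by the least $\xi$ with $x \in M_\xi$, and then in
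type at most~$\omega_1$. This well-order is good.
\end{proof}

By Remark~\ref{rem:notWLPO}, no set-theoretic hypothesis is needed in
toposes satisfying $\neg\WLPO$. There, $X_\EE$ is compact for every
sequential scattered Stone space~$X$, and has the least element
property for every well-order of~$X$.

\begin{example}
Let $\mathcal A$ be an uncountable family of infinite subsets of
$\omega$ with finite pairwise intersections. In the Mr\'owka space
$\omega \cup \mathcal A$, the natural numbers are isolated and a basic
neighbourhood of $a \in \mathcal A$ consists of $a$ and a cofinite
subset of~$a$. Its one-point compactification is absolutely compact by
Theorem~\ref{thm:classes}, and is separable and uncountable. In a
compact ordinal, countable sets have countable closure, and this
property passes to finite products, closed subspaces and continuous
Hausdorff images. So the example does not arise from compact ordinals
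by these operations.
\end{example}

\subsection{Tameness cannot be dropped}

We use standard facts about clubs and forcing, for which
see~\cite{Kunen}. For the least element property there is a simple
counterexample, which shows that the sets $U_n$ in (T2) are needed in
general.

\begin{example}
\label{ex:least-fails}
Let $X = \omega_1 \cup \{d,\infty\}$ be ordered by $\xi<d<\infty$ for
$\xi<\omega_1$, and topologized as the one-point compactification of
the discrete set $\omega_1 \cup \{d\}$. This space is absolutely
compact, but the least element property fails for it in some $\Sh(T)$.
\end{example}

\begin{proof}
Let $T = \omega_1 \cup \{*,t\}$, where the neighbourhoods of $t$ are
the sets containing $t$, $*$ and a club, and the other points are
isolated. Put $R_\delta = \{x \mid x \ge \delta\}$ and
$R_* = R_t = \{d,\infty\}$. Let $z$ be continuous near~$t$, so that
$z(*) = z(t)$. If $z(t)$ is isolated, then $z$ is constant near~$t$. If
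$z(t) = \infty$, then $z$ takes each isolated value only on a
non-stationary set, and so $z(\delta) \ge \delta$ on a club, by
pressing down. In both cases membership in $E_z$ is constant near~$t$,
and so the family is admissible. The constant map $d$ is a root. A
least root $z$ near $t$ would have $z(*) = d$ and $z(\delta) = \delta$
on a club, which contradicts continuity.
\end{proof}

For compactness we have to exclude all continuous choices of a root,
and this is harder. For a binary sequence $e$ of ordinal length, let
$e^j$ be obtained by reversing the values of $e$ at all positions
greater than~$j$.

\begin{lemma}
\label{lem:star}
The following holds in a forcing extension.
\begin{enumerate}
\item[($*$)] Suppose given, for each limit ordinal $i<\omega_1$, a map
  $F_i : 2^{i+1} \to 2$ with $F_i(e^j) = 1-F_i(e)$ for all $e$ and
  $j<i$. Then there is $e \in 2^{\omega_1}$ such that
  $i \mapsto F_i(e \res (i+1))$ is constant on no club of limit
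  ordinals.
\end{enumerate}
\end{lemma}

\begin{proof}
First force CH, and then force with the countable partial functions
from $\omega_2 \times \omega_1$ to~$2$. This adds no countable
sequences and has the $\aleph_2$-chain condition. So a family $(F_i)$,
being of size~$\aleph_1$, lies in the extension by some $\aleph_1$ of
the columns. Work over that model and let $e$ be a further column.

Suppose that a condition $r$ forces $F_i(e \res (i+1)) = k$ on some
club. Choose $j$ above the positions of this column specified by~$r$.
Reversing the column beyond $j$ is an automorphism of the forcing that
fixes~$r$. So $r$ forces the same statement about~$e^j$. At a limit
ordinal $i>j$ in both clubs we get $k = 1-k$, which is absurd.
\end{proof}

\begin{lemma}
\label{lem:cover}
In a forcing extension there are a scattered Stone space $X$ and an at
most two-to-one continuous surjection $h : X \to \omega_2+1$ with the
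following property. For every $s : \omega_2 \to X$ with
$\delta \le h(s(\delta)) < \omega_2$ for all~$\delta$, there are
$\gamma<\omega_2$ of cofinality $\omega_1$ and a clopen $W \subseteq X$
such that $\{\delta<\gamma \mid s(\delta) \in W\}$ and its complement
are both stationary in~$\gamma$.
\end{lemma}

\begin{proof}
\emph{The space.} Start from a model of~($*$). A condition is a compact
Hausdorff space $q$ whose points lie in $(\gamma+1) \times 2$ for some
$\gamma = \hgt q<\omega_2$, such that the first projection $h$ is a
continuous surjection onto $\gamma+1$. A condition $q'$ extends $q$ if
$q$ is the subspace $h^{-1}[0,\hgt q]$ of~$q'$, which is clopen.

Adding an interval of ordinals as a clopen summand gives extensions of
any greater height. A chain of fewer than $\aleph_2$ conditions with no
longest member is extended by the one-point compactification of its
union. So the forcing adds no $\omega_1$-sequences. It preserves
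$\omega_1$ and~$\omega_2$, the compactness of the conditions, and the
stationary subsets of ordinals below~$\omega_2$.

Let $X$ be the one-point compactification of the union of the generic
filter, with $h$ sending the new point to~$\omega_2$. In a non-empty
subset of~$X$, a point with least value of $h$ is isolated. So $X$ is
scattered, and hence is a Stone space.

\emph{Coloured conditions.} Let $q_0$ force that $\dot s$ is as in the
statement. For each extension $q$ of~$q_0$, fix a proper extension
$q^+$ that decides the value $\dot s(\hgt q)$ and contains it as a
point. By recursion on $i \le \omega_1$ we define, for $e \in 2^i$, a
condition $q(e)$ and a continuous colouring $c_e : q(e) \to 2$, both
growing with~$e$, such that
\begin{enumerate}
\item[($\ddagger$)] for $j<i$ we have $q(e^j) = q(e)$, and $c_{e^j}$
  differs from $c_e$ exactly at the points outside $q(e \res (j+1))$.
\end{enumerate}
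For $i = 0$ take $q_0$, with constant colour~$0$. Put
$q(e^\frown k) = q(e)^+$ and give the new points colour~$k$. This
preserves~($\ddagger$).

For a limit ordinal~$i$, let $Z$ be the union of the spaces
$q(e \res j)$ with $j<i$, let $Z_0$ and $Z_1$ be its colour classes,
and let $\delta$ be the supremum of the heights. Adjoin to each $Z_k$ a
point at infinity, of colour $k$ and lying over~$\delta$, this point
being isolated if $Z_k$ is compact. The sum of the two resulting spaces
is $q(e)$. It remains to name the two new points. Replacing $e$ by
$e^j$ leaves $Z$ unchanged and interchanges $Z_0$ and $Z_1$ outside a
compact open set. So it gives the same compactification of~$Z$, with
the colours of the new points interchanged. Choose a representative of
each orbit of the group generated by the maps $e \mapsto e^j$. If $e$
arises from its representative by $n$ of these maps, name the new point
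of colour $k$ as $(\delta,\,k+n \bmod 2)$. The parity of $n$ is
determined by the tail of~$e$, so this is well defined, and
($\ddagger$) holds.

\emph{Applying~$(*)$.} For a limit ordinal $i<\omega_1$ and
$e \in 2^{i+1}$, let $x$ be the value of $\dot s(\hgt q(e \res i))$
decided by~$q(e)$, and put $F_i(e) = c_e(x)$. For $j<i$, the sequence
$e^j$ gives the same point~$x$, and $x$ lies outside
$q(e \res (j+1))$ because $h(x) \ge \hgt q(e \res i)$. So
$F_i(e^j) = 1-F_i(e)$ by~($\ddagger$).

Take $e \in 2^{\omega_1}$ as in~($*$). The ordinals
$\delta_i = \hgt q(e \res i)$ for $i<\omega_1$ continuously enumerate a
club in $\gamma = \hgt q(e)$. For limit~$i$, the condition $q(e)$
forces $\dot s(\delta_i)$ to have colour $F_i(e \res (i+1))$. So it
forces the conclusion for $\gamma$ and $W = c_e^{-1}(0)$. As $q_0$ was
arbitrary, the lemma follows.
\end{proof}

\begin{theorem}
\label{thm:counter}
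In a forcing extension there are a scattered Stone space $X$ of
cardinality $\aleph_2$ and a topological space $T$ such that
$X_{\Sh(T)}$ is not $\Pi$-compact.
\end{theorem}

\begin{proof}
Take $X$ and $h$ from Lemma~\ref{lem:cover}. Let $T_0$ be the
set~$\omega_2$, where $U$ is open when every $\gamma \in U$ of
cofinality $\omega_1$ has a club subset contained in~$U$. Put
$R_\delta = h^{-1}[\delta,\omega_2)$.

\emph{This family is admissible.} Let $z : U \to X$ be continuous, let
$g = h \circ z$, and let $\gamma \in U$ have cofinality~$\omega_1$. We
must show that almost all $\delta<\gamma$, meaning all those in some
club, agree with $\gamma$ about membership in~$E_z$. There are three
cases.
\begin{enumerate}
\item If $g(\gamma)<\gamma$, then $g(\delta) \le g(\gamma)<\delta$ for
  almost all~$\delta$.
\item If $g(\gamma) = \omega_2$, then $g(\delta) = \omega_2$ for almost
  all~$\delta$, because the other values of $g$ on $U \cap \gamma$ are
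  bounded below~$\omega_2$.
\item If $\gamma \le g(\gamma)<\omega_2$, then
  $g(\delta) \le g(\gamma)$ for almost all~$\delta$. If we had
  $g(\delta)<\delta$ on a stationary set, pressing down would bound $g$
  below $\gamma$ on a stationary set, contradicting continuity. So
  $\delta \le g(\delta)<\omega_2$ for almost all~$\delta$.
\end{enumerate}

\emph{The space~$T$.} Let $\mathcal I$ consist of the clopens $E_z$ for
continuous $z : T_0 \to X$. It is non-empty. It is closed under binary
unions, since $E_z \cup E_{z'}$ arises from the map that agrees with
$z$ on $E_z$ and with $z'$ elsewhere. By Lemma~\ref{lem:cover}, it does
not contain~$T_0$. Form $T$ by adding to the open subspace $T_0$ an
isolated point $*$ and a point $\infty$ with basic neighbourhoods
\[
  N_E = \{*,\infty\} \cup (T_0 \setminus E), \qquad E \in \mathcal I .
\]
Put $R_* = R_\infty = \emptyset$.

To see that the family is still admissible, let $z$ be continuous on an
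open set containing~$N_E$. Let $z' : T_0 \to X$ agree with $z$ outside
$E$ and be constant on~$E$. Then $z'$ is continuous, and the
neighbourhood $N_{E \cup E_{z'}}$ of $\infty$ is disjoint from~$E_z$,
as required.

Every neighbourhood of $\infty$ meets $T_0$ and contains~$*$. So the
interior of $\{t \mid R_t = \emptyset\}$ is $\{*\}$, and this is not
closed.
\end{proof}

The forcings above preserve inaccessible cardinals, and given enough of
these, the $\infty$-topos of sheaves on $T$ is a model of our type
theory~\cite{Shulman}. Well-ordering $X$ and applying
Lemma~\ref{lem:transfer}, we conclude that without tameness even the
$\Pi$-compactness of $\cpl A$ is unprovable in Theorem~\ref{thm:main}.

\section{Discussion}
\label{sec:discussion}

\subsection{Summary of results}

The completion of a scattered space with a trichotomous well-order is
always a totally separated ordinal, containing the given one as an
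extremely dense initial segment. Table~\ref{tab:summary} records when
it is compact. The proofs have not been formalized in a proof
assistant.

\begin{table}[htbp]
\caption{Compactness of the completion of a scattered space.}
\label{tab:summary}
\footnotesize
\begin{tabular}{L{3.6cm}L{5cm}L{2.7cm}}
\toprule
Further hypothesis & The completion & Reference \\
\midrule
all points are tame & is compact, with the least element property
  & Theorem~\ref{thm:main} \\
order topology & is compact, with infima of complemented subsets
  & Theorem~\ref{thm:order} \\
the points are enumerated & is compact
  & Corollary~\ref{cor:countable} \\
none & is compact if and only if its inhabited complemented subsets
  admit a choice of points & Theorem~\ref{thm:choice} \\
none & is not provably $\Pi$-compact & Theorem~\ref{thm:counter} \\
\bottomrule
\end{tabular}
\end{table}

\subsection{Remaining questions}

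We have not characterized the absolutely compact spaces among all Stone
spaces. They include the scattered spaces with a tame well-order, they
are all scattered, and consistently they are not all the scattered
spaces. We do not know whether ZFC alone proves that some scattered
Stone space fails to be absolutely compact, nor whether $V=L$ can be
removed from Theorem~\ref{thm:classes}(\ref{item:L}).

\end{document}
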